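# Fluctuation-dissipation relations and thermal equilibrium in fluids of light: necessity and sufficiency

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fluctuation-dissipation theorem (FDT) between luminescence and absorption has been proposed as a test of equilibrium in photon and polariton condensates. It is a necessary condition, but only the first of an infinite hierarchy. We prove that it is also sufficient for an interacting lattice gas weakly coupled to gain and loss reservoirs, which may be non-thermal and have memory. The FDT violation in the one-body spectra bounds the violation between the field and every local many-body observable, with an optimal constant and an error independent of the volume. In the weak-coupling limit, the test is passed if and only if the gas is in a thermal state. Two models show how cavity losses limit thermalization and why saturable gain requires an additional measurement.

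## 1. Historical and conceptual background

The laser threshold has been viewed as a phase transition since 1970 [1]. The condensation of polaritons and photons [2] raised the question of whether a pumped and lossy gas of light can actually be in equilibrium. Its energy distribution does not settle this, since lasers can also display thermal tails [3]. Chiocchetta, Gambassi and Carusotto [4] therefore proposed to check the FDT between the emission and absorption spectra. They evaluated this criterion on two models with linear fluctuation dynamics, and argued that passing it would be conclusive.

What they established is that *failing* the test excludes equilibrium. Equilibrium itself requires an FDT for correlations of every order [5], and a recent review presents the two-point relation as a necessary condition [6]. Later work showed, within Bogoliubov theory, that non-thermal reservoirs can produce a gas obeying the FDT [7]. A fluctuation-dissipation relation for the photon number has also been measured [8]. Neither result says what the two-point relation implies for higher correlations.

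The closest theoretical results start from other hypotheses. Shirai and Mori [9] obtain Gibbs steady states from the eigenstate thermalization hypothesis and perturbation theory. Bergamaschi, Chen and Vazirani, followed by Wang, Ye and Chen [10], derive approximate detailed balance of a state from its approximate stationarity, for generators that already obey detailed balance. In classical systems, FDT violations have been related to entropy production [11].

Here we assume neither thermal reservoirs nor ergodicity of the gas, and we prove that the two-point test controls the whole hierarchy. We know of no earlier result of this kind. The entropy argument descends from those of Holley, Spohn and Yau [12] and from the energy-entropy characterization of equilibrium [13]. Its main tool is Kosaki's variational representation of the logarithm [14].

Sections 2 and 3 recall the equilibrium conditions and define the driven gas. Section 4 states and proves the bound, derives the converse of the FDT, and applies it to two models.

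## 2. Textbook equilibrium of a lattice gas

We set $\hbar=1$ and consider $V$ sites forming a box or torus in $d$ dimensions. Each site has a Hilbert space of fixed finite dimension. It describes photons $b_{\mathbf r}$ with an arbitrary occupation cutoff, and possibly excitons or molecules. The Hamiltonian $H$ is a sum of uniformly bounded finite-range terms. It conserves an excitation number $N$, a sum of uniformly bounded on-site terms. We call an operator *local* if its norm and the diameter of its support are bounded independently of $V$.

Let $\alpha_t(X)=e^{iHt}Xe^{-iHt}$. For local $X$ and $O$, the Lieb-Robinson bound [15] states that
$$\|[X,\alpha_t(O)]\|\le c\,\min\{1,\,e^{v|t|-\mathrm{dist}(X,O)}\},\tag{1}$$
with $c,v$ independent of $V$. For translation-invariant interactions, $\alpha_t(O)$ also converges in norm as the lattice grows.

A *filter* is a function $u(\omega)=\int e^{-i\omega t}\,\hat u(dt)$, where $\hat u$ is a complex measure whose absolute moments are all finite. Constants and Schwartz functions are filters. We define
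$$X[u]=\int\alpha_t(X)\,\hat u(dt),\qquad \|u\|_*=\int(1+|t|)^{d+1}|\hat u|(dt).\tag{2}$$
The operation $X\mapsto X[u]$ multiplies by $u(\omega)$ the component of $X$ that lowers the energy by $\omega$. We have $X[u][v]=X[uv]$ and $\|uv\|_*\le\|u\|_*\|v\|_*$.

Fix $\beta>0$ and $\mu$, and let $\tau_t$ be the evolution generated by $H-\mu N$. A state $\varphi$ is thermal, or Kubo-Martin-Schwinger (KMS), if
$$\varphi(XY)=\varphi\big(\tau_{-i\beta}(Y)X\big)\tag{3}$$
for $X,Y$ in a dense $\tau$-invariant $*$-algebra of entire analytic operators [16, Def. 5.3.1]. On a finite lattice this singles out the grand-canonical Gibbs state. On an infinite lattice it is the standard definition of equilibrium, and it allows for condensed phases.

## 3. Theory of the driven-dissipative gas

The environment acts through channels $j$, of which there are boundedly many per site. Channel $j$ couples with strength $0<g\le1$ to a local operator $A_j$ satisfying $[N,A_j]=-q_jA_j$. Losses correspond to $A_j=b_{\mathbf r}$ and linear gain to $A_j=b^\dagger_{\mathbf r}$. We allow any mixture of two kinds of channel.

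**(M) Markovian reservoirs with frequency-dependent rates** [17]. The Lindblad operator is $M_j=gA_j[u_j]$ for a filter $u_j$. There may be a Hermitian Lamb shift $g^2Q_j$, where
$$Q_j=\iint\alpha_t(A_j^\dagger)\,\alpha_{t'}(A_j)\,\phi_j(dt,dt')$$
and $\phi_j$ has finite absolute moments.

**(E) Explicit reservoirs with memory.** A two-level unit with lowering operator $a_j$ has Hamiltonian $\nu_ja_j^\dagger a_j+g(a_j^\dagger A_j+A_j^\dagger a_j)$ and Lindblad operator $M_j=\sqrt{\Gamma_j}\,a_j$, with $\Gamma_j>0$. For $A_j=b^\dagger_{\mathbf r}$ this is a repumped inverted atom, as in [18]. We set
$$r_j(\omega)=\frac1{\Gamma_j/2+i(\nu_j-\omega)},\qquad u_j=-i\sqrt{\Gamma_j}\,r_j .$$

The data $u_j,\phi_j,\nu_j,\Gamma_j$ are drawn from a fixed finite list. For both kinds of channel we write
$$L_j=A_j[u_j],\qquad J_j=|u_j|^2,\qquad x_j(\omega)=\beta(\omega-\mu q_j).$$
No relation is imposed among the spectral functions $J_j$. The small parameter is $\varepsilon=g^2$ if all channels are of kind (M), and $\varepsilon=g$ otherwise.

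Let $\mathcal L$ be the Heisenberg generator of the gas together with the two-level units. Let $\langle\cdot\rangle$ denote the average in any steady state $\rho$. Two-time averages are given by the regression formula for $\mathcal L$ [19], in which the later operator is evolved by $e^{|t|\mathcal L}$. With $\int_\omega=\int d\omega/2\pi$, the spectra are defined by
$$\langle O^\dagger(0)A(t)\rangle=\int_\omega e^{-i\omega t}S^<_{OA},\qquad \langle A(t)O^\dagger(0)\rangle=\int_\omega e^{-i\omega t}S^>_{OA}.\tag{4}$$
They include all dissipative broadening. As for any stationary quantum process, they are finite measures, and they are non-negative when $O=A$. We abbreviate $S_j^\lessgtr=S^\lessgtr_{A_jA_j}$.

In this notation the FDT reads $S^<_{OA_j}=e^{-x_j}S^>_{OA_j}$. The criterion of [4] is the case $O=A_j=b$, for which $S^<$ is the luminescence spectrum and $S^>-S^<$ is the absorption spectrum.

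## 4. When is the fluctuation-dissipation test conclusive?

### 4.1 A bound on many-body violations

Fix a smooth even function $0\le w_1\le1$ that equals one on $[-1,1]$ and vanishes outside $[-2,2]$. For $\Omega\ge1$, let $w(\omega)=w_1(\omega/\Omega)$ be the spectral window. The FDT violation of the coupling operators is
$$\Delta_1=\frac1V\sum_j\int_\omega wJ_j\big(e^{-x_j}S_j^>-S_j^<\big).\tag{5}$$
For linear gain and loss it involves only one-body spectra.

Now choose, for each channel, any local operator $O_j$, of any order in the fields. Choose also a smooth function $f_j$ supported in $[-\Omega,\Omega]$. The corresponding many-body violation and its normalization are
$$\Delta_O=\frac1V\sum_j\int_\omega J_j\bar f_j\big(S^<_{O_jA_j}-e^{-x_j}S^>_{O_jA_j}\big),$$
$$W_O=\frac1V\sum_j\int_\omega J_j|f_j|^2\big(S^<_{O_jO_j}+2e^{-x_j}S^>_{O_jO_j}\big).$$

**Theorem.** *In every steady state,*
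$$|\Delta_O|^2\le\Big(\frac23W_O+C_2\,\varepsilon\Big)\Big(\Delta_1+\frac{C_1}{\Omega}+C_2\,\varepsilon\Big),\tag{6}$$
*and the last factor is non-negative. The constant $C_1$ depends only on $\beta$, $\mu$ and the local data of Secs. 2 and 3. The constant $C_2$ depends also on $\Omega$, on the locality bounds of the $O_j$, and on a bound for the $f_j$ and their first $d+3$ derivatives. Neither depends on $V$, $g$ or $\rho$. The coefficient $2/3$ is optimal.*

The interactions enter the constants only through their range and an upper bound on their strength. The loss rate therefore need not be small compared with the level spacing or the collision rate. Disorder and inhomogeneous pumping are allowed.

The idea of the proof is as follows. A jump between eigenstates of $\rho$ changes the entropy by the logarithm of a ratio of probabilities. The two-point FDT fixes the *mean* of this ratio at each frequency. Since energy and entropy are both stationary, strict concavity of the logarithm forces the ratios themselves to be thermal. The coefficient $2/3$ reflects the inequality $y-1-\log y\ge 3(y-1)^2/(2+4y)$, familiar from proofs of Pinsker's inequality.

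### 4.2 Derivation of the bound

Below, $C$ and $O(\cdot)$ involve constants of the same kind as $C_2$, and the value of $C_1$ may change from line to line. Optimality is shown in Sec. 4.4.2.

**Step 1: filtered operators reproduce the spectra.** On gas operators, write $\mathcal L=i[H,\cdot]+\mathcal L_1$. An (E) channel contributes to $\mathcal L_1X$ the term
$$ig\big(a_j^\dagger[A_j,X]+a_j[A_j^\dagger,X]\big),$$
and an (M) channel contributes
$$\tfrac12g^2\big(L_j^\dagger[X,L_j]+[L_j^\dagger,X]L_j\big)+ig^2[Q_j,X].$$
Every term contains a commutator of $X$ with a time-evolved $A_j$ or $A_j^\dagger$. Summing (1) over $j$ and using the Leibniz rule gives, for local $O,O'$,
$$\big\|\mathcal L_1\big(\alpha_t(O)\,\alpha_{t'}(O')\big)\big\|\le C\varepsilon\,(1+|t|+|t'|)^d.\tag{7}$$

This estimate has two consequences. First, stationarity gives $\frac{d}{dt}\langle\alpha_t(X)\rangle=-\langle\mathcal L_1\alpha_t(X)\rangle$. Both time arguments in $\langle\alpha_{t'}(O^\dagger)\alpha_t(A)\rangle$ can thus be shifted until the earlier one is zero, at a cost $C\varepsilon(1+|t|+|t'|)^{d+1}$. Second, $e^{t\mathcal L}$ is a contraction, so Duhamel's formula gives
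$$\|e^{t\mathcal L}O-\alpha_t(O)\|\le C\varepsilon(1+t)^{d+1}\qquad(t\ge0).$$
Integrating over $t$ and $t'$ against two filters, for either operator ordering, we obtain
$$\langle O[v]^\dagger A[u]\rangle=\int_\omega\bar vu\,S^<_{OA}+O(\varepsilon\|u\|_*\|v\|_*),$$
$$\langle A[u]\,O[v]^\dagger\rangle=\int_\omega\bar vu\,S^>_{OA}+O(\varepsilon\|u\|_*\|v\|_*).\tag{8}$$

To control frequencies outside the window, note that $\int\hat w(dt)=1$. Hence
$$\|X[1-w]\|\le\|[H,X]\|\int|t|\,|\hat w|(dt)\le C_1/\Omega\tag{9}$$
for $X=A_j$ and for $X=[A_j,\beta(H-\mu N)]$.

**Step 2: the two-level units follow the field.** Let $Z_j=M_j-gL_j$, which vanishes for (M) channels. We claim that for (E) channels
$$\|Z_j\|_\rho\le Cg^2,\qquad\text{where }\|X\|_\rho^2=\langle X^\dagger X\rangle.\tag{10}$$

Drop the index $j$. Every Lindblad generator obeys
$$\mathcal L(X^\dagger X)=(\mathcal LX)^\dagger X+X^\dagger\mathcal LX+\sum_k[X,M_k]^\dagger[X,M_k].$$
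If $\mathcal LX=-(i\nu+\Gamma/2)X+R$, stationarity therefore gives
$$\Gamma\|X\|_\rho^2\le2\|X\|_\rho\|R\|_\rho+\sum_k\|[X,M_k]\|^2.\tag{11}$$

For $X=a$ we have $R=-igA(1-2a^\dagger a)$, and all the commutators vanish. Hence $\|a^\dagger a\|_\rho=\|a\|_\rho\le Cg$.

Next take $X=Z/\sqrt\Gamma=a+igB$, with $B=A[r]$. Since $i[H,B]=A-(i\nu+\Gamma/2)B$, we find
$$R=2igA\,a^\dagger a+ig\,\mathcal L_1B,$$
so that $\|R\|_\rho\le Cg^2$ by (7). Only (M) channels contribute to the sum in (11), through $[X,M_k]=ig^2[B,L_k]$. By (1), that sum is at most $Cg^4$. This proves (10).

**Step 3: energy balance.** Let $K=\beta(H-\mu N)$ and $A'_j=[A_j,K]$. Then $A_j'[w]=A_j[x_jw]$. Stationarity gives $\langle\mathcal L_1K\rangle=0$, and we evaluate this sum channel by channel.

An (M) channel contributes
$$-g^2\,\mathrm{Re}\langle L_j^\dagger A_j'[u_j]\rangle-g^2\beta\langle i[H,Q_j]\rangle .$$
The last average equals $-\langle\mathcal L_1Q_j\rangle$, which is $O(\varepsilon)$ by (7).

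By (10), an (E) channel contributes
$$2g\,\mathrm{Re}\big(i\langle a_j^\dagger A'_j\rangle\big)=-2g^2\,\mathrm{Re}\langle A_j[r_j]^\dagger A_j'\rangle+O(g^3).$$

In both cases, split $A'_j=A_j[x_jw]+A'_j[1-w]$ and apply (8) and (9). For (E) channels use $2\,\mathrm{Re}\,r_j=J_j$. The result is
$$\Big|\frac1V\sum_j\int_\omega wJ_jx_jS_j^<\Big|\le\frac{C_1}\Omega+C\varepsilon.\tag{12}$$

**Step 4: entropy balance.** For $s>0$, define
$$F_s(M,Y)=2\,\mathrm{Re}\langle Y^\dagger M\rangle-\langle YY^\dagger\rangle-s\langle Y^\dagger Y\rangle-\frac{\langle M^\dagger M\rangle}{1+s}.$$
We claim that, exactly, for all piecewise continuous families of operators $Y_{j,s}$,
$$\sum_j\int_0^\infty ds\,F_s(M_j,Y_{j,s})\le0.\tag{13}$$

Work in an eigenbasis of $\rho$, with eigenvalues $p_m$. The diagonal elements of the stationarity condition are
$$\sum_{j,n}\big(|M_{j,mn}|^2p_n-|M_{j,nm}|^2p_m\big)=0.$$
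In particular, $|M_{j,mn}|^2p_n>0$ implies $p_m>0$. Multiplying by $\log p_m$ and summing over $m$ with $p_m>0$ gives
$$\sum_{j,m,n}|M_{j,mn}|^2\,p_n\log(p_n/p_m)=0,\tag{14}$$
where terms with $|M_{j,mn}|^2p_n=0$ are omitted. For each remaining term,
$$p_n\log\frac{p_n}{p_m}=\int_0^\infty ds\,\Big[\frac{p_n^2}{p_m+sp_n}-\frac{p_n}{1+s}\Big],$$
and completing a square gives
$$\frac{p_n^2|M_{mn}|^2}{p_m+sp_n}\ge2p_n\,\mathrm{Re}(\bar Y_{mn}M_{mn})-(p_m+sp_n)|Y_{mn}|^2 .$$
For the omitted terms, the right-hand side is non-positive. Summing over $j,m,n$ proves (13).

**Step 5: choice of trial operators.** Drop $j$ again, take $\lambda\in\mathbb C$, and set
$$Y_s=A[u\xi_s]+O[uz_s],\qquad \xi_s=\frac{w}{e^x+s}+\frac{1-w}{1+s},\qquad z_s=\frac{\lambda fe^x}{(e^x+s)^2}.$$
The functions $\xi_s-(1+s)^{-1}$ and $z_s$ are supported in $[-2\Omega,2\Omega]$. They and their first $d+3$ derivatives are bounded by $C(1+|\lambda|)(1+s)^{-2}$. The same bound therefore holds for their norms $\|\cdot\|_*$, and for the operator norm of $R_s=Y_s-L/(1+s)$.

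Expanding $F_s$ gives
$$F_s(L,Y_s)=\frac{\langle L^\dagger L-LL^\dagger\rangle}{(1+s)^2}+\frac{2\,\mathrm{Re}\langle R_s^\dagger L-LR_s^\dagger\rangle}{1+s}-\langle R_sR_s^\dagger\rangle-s\langle R_s^\dagger R_s\rangle.\tag{15}$$
Each term is at most $C(1+|\lambda|^2)(1+s)^{-2}$ in modulus. Equation (8) evaluates each term with an error smaller by a factor $\varepsilon$, which is integrable in $s$. Up to this error, $F_s(L,Y_s)=\int_\omega J\,(\Phi_s^{(0)}+\Phi_s^{(1)}+\Phi_s^{(2)})$, where
$$\begin{aligned}
\Phi^{(0)}_s&=2\xi_sS^<_{AA}-\xi_s^2\big(S^>_{AA}+sS^<_{AA}\big)-\frac{S^<_{AA}}{1+s},\\
\Phi^{(1)}_s&=2\,\mathrm{Re}\,\bar z_s\big[S^<_{OA}-\xi_s\big(S^>_{OA}+sS^<_{OA}\big)\big],\\
\Phi^{(2)}_s&=-|z_s|^2\big(S^>_{OO}+sS^<_{OO}\big).
\end{aligned}$$

On the support of $f$ we have $\xi_s=(e^x+s)^{-1}$. Elementary integration yields
$$\int_0^\infty\Phi_s^{(1)}ds=\mathrm{Re}\,\bar\lambda\bar f\big(S^<_{OA}-e^{-x}S^>_{OA}\big),$$
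$$\int_0^\infty\Phi_s^{(2)}ds=-\frac{|\lambda f|^2}6\big(S^<_{OO}+2e^{-x}S^>_{OO}\big).$$

The term $\Phi^{(0)}_s$ is concave in $\xi_s$, because the spectra $S^\lessgtr_{AA}$ are non-negative. For $\xi_s=(e^x+s)^{-1}$ its integral is $(1-x)S^<_{AA}-e^{-x}S^>_{AA}$. For $\xi_s=(1+s)^{-1}$ its integral is $S_{AA}^<-S_{AA}^>$. Therefore
$$\int_0^\infty\Phi_s^{(0)}ds\ge-w\big(e^{-x}S^>_{AA}-S^<_{AA}\big)-wxS^<_{AA}-(1-w)S^>_{AA}.\tag{16}$$
The last term is small: by (8) and (9),
$$\int_\omega J(1-w)S^>_{AA}\le C_1/\Omega+C\varepsilon.\tag{17}$$

**Step 6: assembling the bound.** For an (M) channel, use the trial operator $gY_s$ in (13). Then $F_s(M,gY_s)=g^2F_s(L,Y_s)$.

For an (E) channel, use $gY_s$ when $s\le g^{-3}$. In this range
$$F_s(M,gY_s)=g^2F_s(L,Y_s)+2g\,\mathrm{Re}\langle R_s^\dagger Z\rangle-\frac{\|Z\|_\rho^2}{1+s}.$$
By (10), the last two terms integrate to $O\big(g^3(1+|\lambda|)\big)$. When $s>g^{-3}$, use instead the trial operator $M/(1+s)$. This gives $F_s\ge-\Gamma(1+s)^{-2}$, whose integral is at least $-\Gamma g^3$. By (15), the missing tail $g^2\int_{g^{-3}}^\infty F_s(L,Y_s)\,ds$ is $O\big(g^5(1+|\lambda|^2)\big)$.

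Dividing (13) by $g^2V$, we conclude that
$$\frac1V\sum_j\int_0^\infty ds\,F_s(L_j,Y_{j,s})\le C\varepsilon(1+|\lambda|^2).$$
We insert the result of Step 5, together with (12) and (17):
$$\mathrm{Re}(\bar\lambda\Delta_O)-|\lambda|^2\Big(\frac{W_O}6+C\varepsilon\Big)\le\Delta_1+\frac{C_1}\Omega+C\varepsilon.$$
Setting $\lambda=0$ shows that the right-hand side is non-negative. Maximizing over $\lambda$ gives (6). ∎

### 4.3 Consequences for photon and polariton condensates

Consider a sequence of steady states with $g\to0$, in either of two settings:

- The lattice is fixed.
- The model and the states are translation invariant on tori whose sides diverge, at any rate relative to $g$.

Assume that the operators $A_j$ for which $J_j>0$ at all frequencies, together with their adjoints, generate all local operators of the gas. For a purely photonic lattice, mirror losses suffice.

**Corollary (converse of the FDT).** *The following statements are equivalent.*

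*(i) For every channel and every $h\in C_c^\infty(\mathbb R)$, we have $\int_\omega h\,(S_j^<-e^{-x_j}S_j^>)\to0$.*

*(ii) $\Delta_1\to0$ for every $\Omega$.*

*(iii) Every limit point of the state of the gas, in the sense of local expectation values, is a KMS state at $(\beta,\mu)$.*

*Proof.* Statement (i) implies (ii) because $wJ_j\in C_c^\infty$.

Assume (ii), and let $\varphi$ be a limit point. Take a channel operator $A$ with $J>0$, a local $O$, and $h\in C_c^\infty$. Apply (6) with $f=\bar h/J$ on this channel and $f=0$ on the others. On the torus, use instead all translates of this channel, with the corresponding translates of $O$. Then $W_O$ is bounded independently of $g$, $V$ and $\Omega$. Taking the limit along the sequence, and then $\Omega\to\infty$, gives
$$\int_\omega h\,\big(S^<_{OA}-e^{-x}S^>_{OA}\big)\to0.$$
By (8) and the convergence of $\alpha_t$, this means
$$\varphi\big(O^\dagger A[h]\big)=\varphi\big(A[e^{-x}h]\,O^\dagger\big).\tag{18}$$

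The operator $Y=A[h]$ is entire analytic, with $\tau_z(Y)=A[e^{-iz(\omega-\mu q)}h]$. Thus (18) is the relation (3) for this $Y$ and, by density, for every $X$.

The family of such $Y$ is invariant under $\tau_z$. Applying (3) to $\tau_{i\beta}(Y)$ and taking complex conjugates shows that (3) also holds for $Y^\dagger$. If (3) holds for $Y_1$ and $Y_2$ and all $X$, then applying it twice shows that it holds for $Y_1Y_2$. It therefore holds on the unital $*$-algebra generated by all these $A[h]$. This algebra is $\tau$-invariant, and it is dense because $A[w]\to A$ by (9). This proves (iii).

Finally, assume (iii). Equation (3) with $X=A_j^\dagger$ and $Y=A_j[h]$, combined with (8), gives (i) along every convergent subsequence. Hence (i) holds. ∎

For an experiment, it helps to pair a channel $A$ of rate $\gamma_\downarrow(\omega)=J_A(\omega)$ with a channel $A^\dagger$ of rate $\gamma_\uparrow(\omega)=J_{A^\dagger}(-\omega)$. Since $S^\lessgtr_{A^\dagger A^\dagger}(-\omega)=S^\gtrless_{AA}(\omega)$, the pair contributes to $V\Delta_1$ the amount
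$$\int_\omega w\,\big(\gamma_\downarrow-e^{x}\gamma_\uparrow\big)\big(e^{-x}S^>_{AA}-S^<_{AA}\big).\tag{19}$$
A reservoir that is thermal at $(\beta,\mu)$ therefore drops out, however complicated its coupling operator may be. Only the operators coupled to the other reservoirs need to be tested.

For homogeneous linear gain and loss, these operators are $b_{\mathbf r}$ and $b_{\mathbf r}^\dagger$. Moreover, the site average of their spectra equals the average over momenta. The *angle-integrated* luminescence and absorption spectra, including the condensate mode, thus suffice to certify the entire state. The functions $J_j$ need not be known in order to check (i).

### 4.4 Two illustrative models

#### 4.4.1 Interacting photons in a lossy dye cavity

At every site, take three (M) channels:

- absorption by the dye, with rate $\gamma(\omega)>0$;
- emission by the dye, with the Kennard-Stepanov rate $e^{-x}\gamma(\omega)$, where $x=\beta(\omega-\mu)$;
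- mirror loss, with rate $\kappa(\omega)$.

The Hamiltonian is arbitrary within the class of Sec. 2. Let $g\to0$ along any sequence of volumes, and let $S^\lessgtr$ be a subsequential limit of the site-averaged photon spectra, tested against compactly supported functions. Define
$$dm=\gamma\,(S^<+e^{-x}S^>)\frac{d\omega}{2\pi},\qquad \vartheta=\frac{e^{-x}S^>-S^<}{e^{-x}S^>+S^<}.$$
The finite measure $m$ counts absorption and emission events. If $S^>/S^<=e^{\beta_{\rm eff}(\omega-\mu)}$, then $\vartheta=\tanh[(\beta_{\rm eff}-\beta)(\omega-\mu)/2]$.

Suppose that $\kappa/\gamma\in L^2(m)$. By (19) only the mirrors contribute to $\Delta_1$. Taking $g\to0$ and then $\Omega\to\infty$, we find
$$\Delta_1\to\Delta_\infty=\int(\kappa/\gamma)\,\vartheta\,dm .$$

Now apply (6) with $O_j=A_j$ and a real $h\in C_c^\infty$. Take $f=h(\omega)$ for absorption, $f=-h(-\omega)$ for emission, and $f=0$ for the mirrors. In the limit, $\Delta_O=-2\int h\vartheta\,dm$ and $W_O=3\int h^2dm$. Letting $h\to\vartheta$ in $L^2(m)$ gives $2\int\vartheta^2dm\le\Delta_\infty$. The Cauchy-Schwarz inequality then yields
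$$\int\vartheta^2\,dm\le\frac14\int\Big(\frac\kappa\gamma\Big)^2dm,\qquad \Delta_\infty\le\frac12\int\Big(\frac\kappa\gamma\Big)^2dm.\tag{20}$$

For one linear mode, the spectra computed in [4] give $\vartheta=\kappa/(2\gamma+\kappa)$. A site with at most one photon gives the same value, so the constant $1/4$ cannot be lowered.

The leading-order single-mode result is thus an upper bound, in mean square, for any interactions and any volume. Combining (20) with (6) shows that the many-body violations $\Delta_O$ are also at most of first order in $\kappa/\gamma$.

#### 4.4.2 Toy model with saturable gain

Consider one site with $H=\omega_0b^\dagger b$, loss operator $A_1=b$, and saturable gain operator $A_2=|1\rangle\langle0|$. Both channels are of kind (M), with constant rates $J_1,J_2$. The steady state has $J_1p_1=J_2p_0\equiv\Phi$, and $p_n=0$ for $n\ge2$. As $g\to0$, Eq. (8) shows that the spectra concentrate at $\pm\omega_0$.

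First let the cutoff be one photon, and put $y=e^{-\beta(\omega_0-\mu)}p_0/p_1\neq1$. Choose $O_j=A_j$, $f_1(\omega_0)=-1$ and $f_2(-\omega_0)=1$. In the limit,
$$\Delta_1=\Phi\,\frac{(y-1)^2}{y},\qquad\Delta_O=\Phi\Big(y-\frac1y\Big),\qquad W_O=2\Phi\Big(1+y+\frac1y\Big).$$
Therefore
$$\frac{|\Delta_O|^2}{W_O\,\Delta_1}=\frac{(y+1)^2}{2(y^2+y+1)}\longrightarrow\frac23\qquad(y\to1),$$
which proves that the coefficient in (6) is optimal.

Now let the cutoff be two or more photons. Then $\langle b^\dagger b\rangle=p_1$ and $\langle bb^\dagger\rangle=p_0+2p_1$. In the limit, the photon field passes the test of [4] with
$$e^{\beta(\omega_0-\mu)}=2+J_1/J_2 .$$
Yet the state is not thermal, since $p_2=0$. Testing $A_2$ exposes this, because its FDT requires $e^{\beta(\omega_0-\mu)}=J_1/J_2$.

The photon spectra alone are therefore not conclusive in general. The operators coupled to every non-thermal reservoir must be included. If the molecules of a saturable medium are treated as part of the gas, these operators include the molecular transition operators through which the pump and the decay act.

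## 5. Conclusions

For a weakly open lattice gas, the FDT for the operators coupled to the reservoirs is equivalent to thermal equilibrium. Its violation bounds the violation against every local many-body observable, uniformly in the volume. With linear gain and loss, the required data are two angle-integrated optical spectra.

The result has three limits. The local Hilbert space is finite, and the constants may grow with the photon cutoff. The coupling must be weak on the scale of the temperature, the reservoir bandwidths and the spectral resolution, and we make no claim at strong coupling. Finally, the test certifies the state of the gas and not that of its environment, which may remain far from equilibrium, as in [7].
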